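\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title[Necessary and sufficient conditions for Weyl's law]{Necessary and sufficient conditions for Weyl's law for operator-valued pseudo-differential operators}
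\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a semifinite von Neumann algebra. McDonald, Xiong and Zhang stated Weyl's law for the product of an $\M$-valued classical pseudo-differential operator of order $-m$ on $\R^d$ with a bounded, continuous, compactly supported coefficient $f$. We determine all coefficients for which the law holds, for every $m>0$ and every $\M$. We obtain:
(i) a two-sided estimate of the weak Schatten quasi-norm of $M_f(1-\Delta)^{-m/2}$ by the integrals of $|f|^2$ over dyadic cubes;
(ii) a necessary and sufficient condition for Weyl's law;
(iii) a simpler sufficient condition, expressed at the critical order $m=d/2$ by a relative entropy, and an example showing that continuity and compact support do not suffice for $m\ge d/2$;
(iv) a description of all nonnegative potentials on $\R^2$ with semiclassical growth, or Weyl asymptotics, of the number of bound states.
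\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Pseudo-differential operators}

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Put $\N=L_\infty(\R^d)\overline\otimes\M$ and $\mathfrak B=B(L_2(\R^d))\overline\otimes\M$, with their tensor product traces. Both algebras act on $L_2(\N)$, and the trace of $\mathfrak B$ is written $\Tr$. We fix $m>0$ and set
\[
p=\frac dm,\qquad q=\frac p2,\qquad J=(1-\Delta)^{1/2}.
\]
As in \cite{MXZ}, $\mathrm C\Psi^{-m}(\R^d;\M)$ is the class of classical pseudo-differential operators ($\Psi$DOs) of order $-m$ with $\M$-valued symbols, the symbol estimates being taken in the norm of $\M$ and uniformly in $x$. The principal symbol of $T$ is $\sigma(T)_{-m}$.

Let $f$ belong to the algebra $L_0(\N)$ of measurable operators, and let $M_f$ be left multiplication by $f$. We say that \emph{Weyl's law holds for $M_fT$} if $M_fT$ lies in the weak Schatten class $\cL_{p,\infty}=\cL_{p,\infty}(\mathfrak B)$ and its singular value function satisfies
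\begin{equation}\label{weyl}
\lim_{t\to\infty}t\,\mu(t,M_fT)^p=\V(f,T):=\frac1{d(2\pi)^d}\int_{\mathbb S^{d-1}}\int_{\R^d}\tau\big(|f(x)\sigma(T)_{-m}(x,\xi)|^p\big)\,dx\,d\xi .
\end{equation}
Taking adjoints gives the corresponding statement for products $TM_f$.

\subsection{Weyl's law}

For scalar and matrix symbols, \eqref{weyl} goes back to Birman and Solomyak \cite{BS77}. The admissible class of coefficients depends on the order. For $m<d/2$, Cwikel's estimate \cite{Cw} allows every $f\in L_p$; operator-valued versions of that estimate are in \cite{Hu,LSZ}. For $m>d/2$, the classical sufficient condition is $f\in\ell_p(L_2)$, see \cite{BKS}. At the critical order $m=d/2$, Solomyak \cite{So} introduced the condition $|f|^2\in L\log L$. His estimate was extended to all dimensions in \cite{SZ}, to matrix potentials in \cite{Po}, and recently to quantum tori by Liu and Zhang \cite{LZ}.

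For $m\ge d/2$ these conditions are only sufficient. The best studied case is that of Schr\"odinger operators on $\R^2$, see \cite{BL,GN,Sh}. Laptev and Solomyak \cite{LS} found necessary and sufficient conditions within a class of perturbations of radial potentials, and recorded that a full description was unknown. We are not aware of a later solution.

The general semifinite setting was introduced by McDonald, Xiong and Zhang. Their main result \cite[Theorem 0.4]{MXZ} asserts Weyl's law for every $m>0$ and every $f\in C_c(\R^d;L_p(\M)\cap\M)$. Our results confirm this if $m<d/2$ or $\tau(1)<\infty$. For $m\ge d/2$ the assertion fails already for $\M=\ell_\infty$ (Example \ref{counter}). The difficulty lies in \cite[Lemma 5.4]{MXZ}, whose proof uses the inequality $\mu(t,A\otimes B)\le\|B\|\mu(t,A)$; this is false when $\tau(1)=\infty$. None of our proofs relies on the results of \cite{MXZ}.

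\subsection{Main results}

Let $\D_k$, $k\ge0$, be the set of dyadic cubes of side $2^{-k}$. For such a cube $Q$, with side $\ell_Q$, put
\[
\varrho_Q=\int_Q|f(x)|^2\,dx,\qquad w_Q=\ell_Q^{\,2m-d}.
\]
We call $f$ \emph{locally square integrable} if every $\varrho_Q$ is a $\tau$-measurable operator. The following function plays the role of an eigenvalue counting function.

\begin{definition}\label{defN}
Let $\lambda>0$. In (b) and (c), $Q$ and $Q'$ range over $\D_0\cup\dots\cup\D_K$.
\begin{enumerate}[\rm(a)]
\item If $m<d/2$, put $N_f(\lambda)=\lambda^{-q}\|f\|_{L_p(\N)}^p$.
\item If $m=d/2$ and $f\in L_2(\N)$, put
\[
W_{Q,K}=\varrho_Q^{-1/2}\Big(\sum_{Q'\subset Q}\varrho_{Q'}^2\Big)\varrho_Q^{-1/2},\qquad
N_f(\lambda)=\frac1\lambda\sup_{K\ge0}\sum_Q\tau\big(\varrho_Q\,\chi_{(\lambda,2\lambda]}(W_{Q,K})\big).
\]
Precisely, $W_{Q,K}$ is the positive measurable operator $W$, carried by the support of $\varrho_Q$, with $\varrho_Q^{1/2}W\varrho_Q^{1/2}=\sum_{Q'\subset Q}\varrho_{Q'}^2$. It is constructed in Section \ref{sec-crit}.
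\item If $m>d/2$ and $f$ is locally square integrable, put $G_Q=\varrho_Q$ for $Q\in\D_K$ and, for larger cubes,
\[
G_Q=\sum_{Q'\text{ child of }Q}G_{Q'}\,\chi_{[0,\lambda]}(w_{Q'}G_{Q'}).
\]
Then set $N_f(\lambda)=\sup_{K\ge0}\sum_Q\tau\big(\chi_{(\lambda,\infty)}(w_QG_Q)\big)$.
\end{enumerate}
For all other $f$, put $N_f\equiv\infty$.
\end{definition}

In (c) one adds up the masses of the children, discards the part above the threshold, and counts what has been discarded. Our first result shows that $N_f$ has the correct size. Here $\approx$ denotes equivalence with constants depending only on $d$ and $m$.

\begin{theorem}\label{thmA}
Let $m>0$ and $f\in L_0(\N)$. Then $M_fJ^{-m}\in\cL_{p,\infty}$ if and only if $\sup_\lambda\lambda^qN_f(\lambda)<\infty$. In that case
\[
\|M_fJ^{-m}\|_{p,\infty}^p\approx\sup_{\lambda>0}\lambda^qN_f(\lambda),\qquad
\limsup_{t\to\infty}t\,\mu(t,M_fJ^{-m})^p\approx\limsup_{\lambda\to0}\lambda^qN_f(\lambda).
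\]
\end{theorem}

Let $\G$ be the space of those $g\in\N$ with $g=g(\chi_B\otimes e)$ for some bounded set $B\subset\R^d$ and some $\tau$-finite projection $e\in\M$. Our second result identifies the coefficients that obey Weyl's law.

\begin{theorem}\label{thmB}
For $m>0$ and $f\in L_0(\N)$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item Weyl's law holds for $M_fJ^{-m}$;
\item Weyl's law holds for $M_fT$, for every $T\in\mathrm C\Psi^{-m}(\R^d;\M)$;
\item $\displaystyle\sup_{\lambda>0}\lambda^qN_f(\lambda)<\infty$ and $\displaystyle\inf_{g\in\G}\limsup_{\lambda\to0}\lambda^qN_{f-g}(\lambda)=0$.
\end{enumerate}
In {\rm(iii)} it is enough to let $g$ range over the truncations \eqref{trunc} of $f$. For $m<d/2$, condition {\rm(iii)} says exactly that $f\in L_p(\N)$.
\end{theorem}

Our third result is a sufficient condition involving unit cubes only. For $Q\in\D_0$ let
\[
D_Q(f)=\int_Q\tau\big(|f(x)|^2(\log|f(x)|^2-\log\varrho_Q)\big)\,dx\in[0,\infty]
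\]
be the relative entropy of $|f|^2$ with respect to its mean; see \eqref{entropy} for the precise meaning.

\begin{theorem}\label{thmC}
Let $f\in L_0(\N)$, and suppose that
\[
\mathcal E_p(f)=\begin{cases}
\|f\|_{L_p(\N)}^p,&m<d/2,\\
\sum_{Q\in\D_0}\big(\tau(\varrho_Q)+D_Q(f)\big),&m=d/2,\\
\sum_{Q\in\D_0}\tau(\varrho_Q^{\,q}),&m>d/2,
\end{cases}
\]
is finite. Then $\|M_fJ^{-m}\|_{p,\infty}^p\le C_{d,m}\mathcal E_p(f)$, and Weyl's law holds for $M_fT$ for every $T\in\mathrm C\Psi^{-m}(\R^d;\M)$.
\end{theorem}

Several ingredients have well-known antecedents. For scalar $f$, the numbers $W_{Q,K}$ are the testing constants that govern boundedness in the work of Kerman and Sawyer \cite{KS} and of Arcozzi, Rochberg and Sawyer \cite{ARS}. We show that their distribution governs the singular values. The proof uses Cholesky factors in the way outer functions are used in the interpolation of Hardy spaces and triangular matrices \cite{Pi}. The recursion in Definition \ref{defN}(c) is a version of Cuculescu's construction \cite{Cu}, which we combine with piecewise polynomial approximation \cite{BS67}. Theorem \ref{thmC} rests on Cwikel's decomposition with a finite rank part removed, as in \cite{LZ}. The additional point there is that the frequency threshold is the operator $\varrho_Q$, which makes infinite traces accessible.

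\subsection{Applications}

Let $0\le V\in L_{1,\mathrm{loc}}(\R^2)$. Denote by $N_-(\alpha V)$ the supremum of the dimensions of subspaces of $C_c^\infty(\R^2)$ on which $\int(|\nabla u|^2-\alpha V|u|^2)$ is negative definite. We fold $V$ into the unit disc by setting
\[
\widetilde V(x)=\big(V(x)+|x|^{-4}V(x/|x|^2)\big)\chi_{\{|x|<1\}},\qquad f=\widetilde V^{1/2},
\]
and apply Definition \ref{defN}(b) with $\M=\mathbb C$, $d=2$, $m=1$. Thus $\varrho_Q=\int_Q\widetilde V$. The following answers the question recorded in \cite[Section 1.1]{LS}.

\begin{corollary}\label{corD}
\begin{enumerate}[\rm(i)]
\item $N_-(\alpha V)=O(\alpha)$ as $\alpha\to\infty$ if and only if $\int V<\infty$ and
\[
\sup_{K\ge0}\ \sup_{\lambda>0}\sum_{Q:\ \lambda<W_{Q,K}\le2\lambda}\varrho_Q<\infty .
\]
\item $\alpha^{-1}N_-(\alpha V)\to\frac1{4\pi}\int V<\infty$ if and only if the conditions in {\rm(i)} hold and
\[
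\lim_{j\to\infty}\limsup_{\lambda\to0}\lambda N_{f\chi_{\{f>j\}}}(\lambda)=0 .
\]
\end{enumerate}
\end{corollary}

\section{Preliminaries on noncommutative analysis}

This section fixes the notation and collects the facts on measurable and triangular operators that we need. General references are \cite{FK,DPS}.

\subsection{Counting functions}

An operator from $H_1\otimes L_2(\M)$ to $H_2\otimes L_2(\M)$ that commutes with the right action of $\M$ is regarded as affiliated with $B(H_1\oplus H_2)\overline\otimes\M$. We write $\|\cdot\|_r$ for noncommutative $L_r$-norms and $\|\cdot\|$ for the operator norm. For a measurable operator $X$ put $n(s,X)=\Tr\chi_{(s,\infty)}(|X|)$. Then $\|X\|_{p,\infty}^p=\sup_ss^pn(s,X)$ and
\begin{equation}\label{fan}
\begin{gathered}
n(s+t,X+Y)\le n(s,X)+n(t,Y),\qquad n(st,XY)\le n(s,X)+n(t,Y),\\
n(s,X)=n(s,X^*)\le s^{-r}\|X\|_r^r .
\end{gathered}
\end{equation}
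Let $\Delta_p(X)$ and $\delta_p(X)$ be the upper and lower limits of $s^pn(s,X)$ as $s\to0$. They are also the upper and lower limits of $t\mu(t,X)^p$ as $t\to\infty$. As in \cite[Section 11.6]{BS87}, \eqref{fan} gives
\begin{equation}\label{cont}
\big|\Delta_p(X)^{\frac1{p+1}}-\Delta_p(Y)^{\frac1{p+1}}\big|,\ \big|\delta_p(X)^{\frac1{p+1}}-\delta_p(Y)^{\frac1{p+1}}\big|\le\Delta_p(X-Y)^{\frac1{p+1}},
\end{equation}
and, for $1/r=1/a+1/b$ and $\theta>0$,
\begin{equation}\label{holder}
\Delta_r(XY)\le\theta^{-a}\Delta_a(X)+\theta^b\Delta_b(Y).
\end{equation}

\subsection{Symbols and coefficients}

We use two properties of $T\in\mathrm C\Psi^{-m}(\R^d;\M)$. By definition its symbol differs from $\sigma(T)_{-m}$ by $O(|\xi|^{-m-1})$ for $|\xi|\ge1$. By \cite[Corollary 3.3]{XX}, $J^{s+m}TJ^{-s}$ is bounded for every real $s$.

The operator $M_f$ has domain $\{u:fu\in L_2(\N)\}$, so $M_fT$ is closed and affiliated with $\mathfrak B$. The statement $M_fT\in\cL_{p,\infty}$ includes $\Tr$-measurability. Put
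\begin{equation}\label{trunc}
\pi_j=\chi_{[-j,j)^d}\,\chi_{[0,j]}(|f^*|),\qquad f_j=\pi_jf,\qquad f_{j,e}=\pi_jfe\in\G ,
\end{equation}
where $j\in\mathbb N$ and $e$ runs through the directed set of $\tau$-finite projections of $\M$. We call the $f_{j,e}$ the \emph{truncations} of $f$. By normality, $\|f_{j,e}\|_p\uparrow\|f\|_p$.

\begin{lemma}\label{fatou}
Let $\pi_j\uparrow1$ be any projections in $\N$ such that each $\pi_jf$ is bounded. Then $M_fT\in\cL_{p,\infty}$ if and only if $\sup_j\|M_{\pi_jf}T\|_{p,\infty}<\infty$. In that case $n(s,M_{\pi_jf}T)\uparrow n(s,M_fT)$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, the operators $|M_{\pi_jf}T|^2$ increase. By the Fatou property they have a supremum $Y\in\cL_{q,\infty}$, and their counting functions increase to that of $Y$. For $u$ in the domain of $Y^{1/2}$ we have $\sup_j\|\pi_jfTu\|=\|Y^{1/2}u\|$, so $u$ is in the domain of $M_fT$. Hence $M_fT$ is measurable and $|M_fT|^2=Y$.
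\end{proof}

For a dyadic cube $Q=x_Q+\ell_Q[0,1)^d$ and a function $\psi$ on $\R^d$, write $\psi_Q(x)=\psi((x-x_Q)/\ell_Q)$. We fix $\phi\in C_c^\infty((-1,2)^d)$ with $0\le\phi\le1$ and $\phi=1$ on $[0,1]^d$. Let $\xi_Q:L_2(\M)\to L_2(\N)$ be the closed operator $c\mapsto f\chi_Qc$. Local square integrability means that every $\xi_Q$ is measurable, and then $\varrho_Q=\xi_Q^*\xi_Q$.

\subsection{Triangular operators}

We quote two results.

\emph{Triangular truncation} \cite{DDPS}. If $E_0\le\dots\le E_K$ are projections and $F_0,\dots,F_K$ are mutually orthogonal projections, then
\begin{equation}\label{macaev}
\Big\|\sum_kE_kYF_k\Big\|_r\le C_r\|Y\|_r,\qquad1<r<\infty .
\end{equation}
This form with two families follows from the usual one by passing to $2\times2$ matrices.

\emph{Determinants} \cite[Section 2]{HS}. Let $Y$ be measurable with respect to a finite trace, with $\Tr\log_+|Y|<\infty$. If $Y$ is block triangular with diagonal part $Y_0$, then
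\begin{equation}\label{det}
\Tr\log|Y|=\Tr\log|Y_0| .
\end{equation}

\begin{lemma}\label{chol}
Let $X\ge1$ be measurable, and let $\mathcal P$ be a finite increasing family of projections. There is a contraction $\Gamma$ with measurable inverse such that $\Gamma^*\Gamma=X^{-1}$ and
\[
E\Gamma=E\Gamma E,\qquad E\Gamma^{-1}=E\Gamma^{-1}E\qquad(E\in\mathcal P).
\]
If the support of $X-1$ has finite trace, then moreover $\|1-\Gamma\|_2^2\le\Tr\log X$ and $\|1-\Gamma\|_4^4\le4\Tr\log X$.
\end{lemma}

\begin{proof}
Write $X$ as a block matrix with respect to $\mathcal P\cup\{0,1\}$. All its Schur complements are $\ge1$, so Gaussian elimination gives $X=LL^*$ with $L$ block lower triangular and with diagonal blocks $\ge1$. Put $\Gamma=L^{-1}$. Its diagonal part satisfies $0\le\Gamma_0\le1$.

Under the additional assumption, the left supports of the block rows of $X-1$ add up to a projection of finite trace. It commutes with $\mathcal P$, and $X=\Gamma=1$ on its complement. In this corner, \eqref{det} gives
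\[
\|1-\Gamma\|_2^2=\Tr(1-2\Gamma_0+X^{-1})\le2\Tr(1-\Gamma_0)\le-2\Tr\log\Gamma_0=\Tr\log X .
\]
The last estimate follows since $\|1-\Gamma\|\le2$.
\end{proof}

\section{Weyl's law and approximation of the coefficient}

In this section we prove Weyl's law for coefficients in $\G$. We then show that it holds for a general coefficient exactly when that coefficient can be approximated from $\G$ in the sense of $\Delta_p$.

\subsection{Coefficients in $\G$}

For $a\in L_2(\R^{2d};L_2(\M))$ and $h>0$, let $\Op_h(a)$ be the operator with symbol $a(x,h\xi)$. Plancherel's theorem gives $\|\Op_h(a)\|_2^2=(2\pi h)^{-d}\|a\|_2^2$. Put
\[
d_a(t)=(2\pi)^{-d}\iint\tau\big(\chi_{(t,\infty)}(|a(x,\xi)|)\big)\,dx\,d\xi .
\]

\begin{lemma}\label{szego}
For $0<t<t'$,
\[
\limsup_{h\to0}h^dn(t',\Op_h(a))\le d_a(t),\qquad\liminf_{h\to0}h^dn(t,\Op_h(a))\ge d_a(t').
\]
\end{lemma}

\begin{proof}
By \eqref{fan}, the assertion passes to $L_2$-limits of symbols. It is also unaffected by perturbations of the operator whose $\cL_2$-norm is $o(h^{-d/2})$. We may therefore assume that $a=\sum_{i,j}\chi_{Q_i}(x)\chi_{R_j}(\xi)a_{ij}$ is a finite sum, where $(Q_i)$ and $(R_j)$ are families of disjoint cubes. Then $\Op_h(a)=\sum Z_{ij}\otimes a_{ij}$, with $Z_{ij}=\chi_{Q_i}\chi_{R_j}(hD)$ and $D=-i\nabla$.

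Let $\varphi_{i,k}=|Q_i|^{-1/2}\chi_{Q_i}e^{\mathrm ik\cdot x}$, $k\in2\pi\ell_{Q_i}^{-1}\mathbb Z^d$, be the Fourier basis of $L_2(Q_i)$. Let $P_{ij}$ be the projection onto the span of the $\varphi_{i,k}$ with $hk\in R_j$. We have $\|\chi_{R_j}(hD)\varphi_{i,k}\|\to1$, uniformly for $hk$ in compact subsets of the interior of $R_j$. Hence $\|Z_{ij}\|_2^2$, $\|P_{ij}\|_2^2$ and $\operatorname{tr}(P_{ij}Z_{ij})$ are all asymptotic to $(2\pi h)^{-d}|Q_i||R_j|$, so that $\|Z_{ij}-P_{ij}\|_2^2=o(h^{-d})$. Finally, the $P_{ij}$ are mutually orthogonal, and therefore $h^dn(t,\sum P_{ij}\otimes a_{ij})\to d_a(t)$.
\end{proof}

\begin{proposition}\label{nice}
Weyl's law holds for $M_gT$ whenever $g\in\G$ and $T\in\mathrm C\Psi^{-m}(\R^d;\M)$. Moreover, if $M_fJ^{-m}\in\cL_{p,\infty}$, then
\begin{equation}\label{lower}
\delta_p(M_fJ^{-m})\ge\V(f,J^{-m})=\frac{|\mathbb S^{d-1}|}{d(2\pi)^d}\|f\|_p^p .
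\end{equation}
\end{proposition}

\begin{proof}
For bounded $B$ and $r>0$, the scalar operator $\chi_BJ^{-r}$ is in the weak Schatten class of exponent $d/r$, see \cite{BKS}. Hence $M_gJ^{-r}\in\cL_{d/r,\infty}$, and in particular $M_gT\in\cL_{p,\infty}$.

Put $Y_h=h^{-m}M_gT$ and $a=g\,\sigma(T)_{-m}$. Polar coordinates give $d_a(t)=t^{-p}\V(g,T)$, so we must show that $h^dn(1,Y_h)\to d_a(1)$. Let $\chi_1,\chi_2,\chi_3$ be the indicators of $\{|\xi|<\varepsilon\}$, $\{\varepsilon\le|\xi|\le1/\varepsilon\}$ and $\{|\xi|>1/\varepsilon\}$. The constants below depend on $g$ and $T$.

Since $TJ^m$ is bounded, $\|Y_h\chi_3(hD)\|\le C\varepsilon^m$. For $h\le\varepsilon$, the factorization
\[
Y_h\chi_1(hD)=h^{-m}(M_gJ^{-2m})(J^{2m}TJ^{-m})\,J^m\chi_1(hD)
\]
and the bound $\|J^m\chi_1(hD)\|\le(2\varepsilon/h)^m$ give
\[
n(\eta,Y_h\chi_1(hD))\le C\eta^{-p/2}\varepsilon^{d/2}h^{-d}.
\]
Finally, $Y_h\chi_2(hD)=\Op_h(a_h)$ with $a_h\to a\chi_2$ in $L_2$. If $0<\eta<1/3$ and $C\varepsilon^m<\eta$, then Lemma \ref{szego} and \eqref{fan} yield
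\[
d_{a\chi_2}(1+\eta)\le\liminf_{h\to0}h^dn(1,Y_h)\le\limsup_{h\to0}h^dn(1,Y_h)\le d_a(1-3\eta)+C\eta^{-p/2}\varepsilon^{d/2}.
\]
Let $\varepsilon\to0$ and then $\eta\to0$.

For \eqref{lower}, note that $M_{f_{j,e}}J^{-m}=\pi_j(M_fJ^{-m})e$. Hence $\delta_p(M_fJ^{-m})\ge\V(f_{j,e},J^{-m})$, and we take the supremum over $j$ and $e$.
\end{proof}

\subsection{General coefficients}

\begin{lemma}\label{rigid}
Let $0\le A_i\le B\in\cL_{q,\infty}$ be a net with $\delta_q(A_i)\to\Delta_q(B)$. Then $\Delta_q(B-A_i)\to0$.
\end{lemma}

\begin{proof}
Suppose first that $q>1$. Let $0\le A\le B$ and $R=B-A$, and put
\[
\Phi(s,B)=\Tr(B-s)_+=\int_s^\infty n(t,B)\,dt<\infty .
\]
The projections $P=\chi_{(s,\infty)}(A)$ and $P'=\chi_{(2s,\infty)}(P^\perp RP^\perp)$ are orthogonal. Therefore
\[
\Phi(s,B)\ge\Tr\big((P+P')(B-s)\big)\ge\Phi(s,A)+\Tr(PRP)+s\Tr P'.
\]
Since $R\le2PRP+2P^\perp RP^\perp$, we obtain
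\[
n(6s,R)\le n(s,PRP)+\Tr P'\le s^{-1}\big(\Phi(s,B)-\Phi(s,A)\big).
\]
Thus $\Delta_q(R)\le6^q(q-1)^{-1}(\Delta_q(B)-\delta_q(A))$, which proves the lemma in this case.

In general, choose an integer $k$ with $kq>1$. By operator monotonicity $A_i^{1/k}\le B^{1/k}$, so the first case gives $\Delta_{kq}(B^{1/k}-A_i^{1/k})\to0$. Now apply \eqref{cont} and \eqref{holder} to
\[
B-A_i=\sum_{l=0}^{k-1}B^{l/k}(B^{1/k}-A_i^{1/k})A_i^{(k-1-l)/k}.\qedhere
\]
\end{proof}

\begin{theorem}\label{approx}
Conditions {\rm(i)} and {\rm(ii)} of Theorem \ref{thmB} are each equivalent to
\begin{equation}\label{appr}
M_fJ^{-m}\in\cL_{p,\infty}\quad\text{and}\quad\inf_{g\in\G}\Delta_p(M_{f-g}J^{-m})=0 .
\end{equation}
When they hold, $\Delta_p(M_{f-f_{j,e}}J^{-m})\to0$.
\end{theorem}

\begin{proof}
Assume (i) and put $X=M_fJ^{-m}$. By Proposition \ref{nice}, $\delta_p(\pi_jXe)\to\V(f,J^{-m})=\Delta_p(X)$. The same limit then holds for $\delta_p(\pi_jX)$ and for $\delta_p(Xe)$. Apply Lemma \ref{rigid} to $X^*\pi_jX\le X^*X$ and to $XeX^*\le XX^*$. This gives $\Delta_p(\pi_j^\perp X)\to0$ and $\Delta_p(Xe^\perp)\to0$. Since $X-\pi_jXe=\pi_j^\perp X+\pi_jXe^\perp$, we obtain the last assertion, and with it \eqref{appr}.

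Assume \eqref{appr}, and choose $g_i\in\G$ with $\Delta_p(M_{f-g_i}J^{-m})\to0$. Since $J^mT$ is bounded, $M_fT\in\cL_{p,\infty}$ and $\Delta_p(M_fT-M_{g_i}T)\to0$. By \eqref{lower}, $g_i\to f$ in $L_p(\N)$, so $\V(g_i,T)\to\V(f,T)$. Now (ii) follows from Proposition \ref{nice} and \eqref{cont}. Clearly (ii) implies (i).
\end{proof}

\section{An entropy estimate}

This section proves Theorem \ref{thmC}. A single estimate, with an operator as free parameter, covers all three ranges of $m$. From now on, $C$ depends only on $d$ and $m$ unless another dependence is indicated.

For $Q\in\D_0$, a positive $a\in L_0(\M)$ and a spectral projection $e$ of $a$, put
\[
\Lambda_Q(f,a,e)=\int_0^\infty t^{q-2}\big\|f\chi_Q\,\chi_{(t,\infty)}(|f|^2)\,\chi_{[0,t]}(a)\,e\big\|_{L_2(\N)}^2\,dt .
\]

\begin{proposition}\label{cwikel}
For each $Q\in\D_0$ let $a_Q$ and $e_Q$ be as above, and put $\mathbf e=\sum_Q\chi_Q\otimes e_Q$. Then
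\[
\|M_{f\mathbf e}J^{-m}\|_{p,\infty}^p\le C\sum_{Q\in\D_0}\big(\tau(a_Q^qe_Q)+\Lambda_Q(f,a_Q,e_Q)\big).
\]
\end{proposition}

\begin{proof}
Replacing $f$ by $f_j$ decreases the right side, so by Lemma \ref{fatou} we may assume that $f$ is bounded and has bounded support. Both sides have the same homogeneity under $(f,a_Q)\mapsto(f/s,a_Q/s^2)$. It therefore suffices to bound $n(C,M_{f\mathbf e}J^{-m})$.

Regard $\phi_Qu$ as a function on $\mathbb T^d=\R^d/2\pi\mathbb Z^d$. The inequality $\sum_Q\|\phi_Qu\|_{H^m(\mathbb T^d)}^2\le C\|u\|_{H^m(\R^d)}^2$ holds for integer $m$ by Leibniz' rule, and in general by interpolation. Hence $M_{f\mathbf e}J^{-m}=(\bigoplus_QY_Qe_Q)R$, where $\|R\|\le C$ and
\[
Y_Qc=f\chi_Q\sum_{k\in\mathbb Z^d}\langle k\rangle^{-m}e^{\mathrm ik\cdot x}c_k,\qquad\langle k\rangle=(1+|k|^2)^{1/2}.
\]
We treat one cube and drop its index.

Put $S_l=\{k:2^l\le\langle k\rangle<2^{l+1}\}$ and $t_l=4^{ml}$, so that $\#S_l\le Ct_l^q$. Let $u_l$ be the part of the above Fourier series with $k\in S_l$. Write $Y=Y'+Y''$, where
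\[
Y'c=\sum_lf\chi_Q\chi_{[0,t_{l+1}]}(|f|^2)u_l,\qquad Y''c=\sum_lf\chi_Q\chi_{(t_{l+1},\infty)}(|f|^2)u_l .
\]
The operators $f^{(0)}=f\chi_{[0,1]}(|f|^2)$ and $f^{(i)}=f\chi_{(t_{i-1},t_i]}(|f|^2)$, $i\ge1$, have orthogonal ranges and satisfy $\|f^{(i)}\|^2\le t_i$. Consequently
\[
\|Y'c\|^2=\sum_i\Big\|f^{(i)}\chi_Q\sum_{l\ge i-1}u_l\Big\|^2\le C\sum_it_i\sum_{l\ge i-1}t_l^{-1}\sum_{k\in S_l}\|c_k\|^2\le C\|c\|^2 .
\]
Let $E$ be the projection that acts on $c_k$, $k\in S_l$, as $\chi_{[0,t_l]}(a)$. It commutes with $e$, and
\begin{gather*}
\Tr(E^\perp e)\le C\sum_lt_l^q\,\tau\big(\chi_{(t_l,\infty)}(a)e\big)\le C\tau(a^qe),\\
\|Y''Ee\|_2^2\le C\sum_lt_l^{q-1}\big\|f\chi_Q\chi_{(t_{l+1},\infty)}(|f|^2)\chi_{[0,t_l]}(a)e\big\|_2^2\le C\Lambda_Q(f,a,e).
\end{gather*}
The last step compares the $l$-th term with the integral over $[t_l,t_{l+1}]$. Now apply \eqref{fan} to $Ye=Y'Ee+Y''Ee+YE^\perp e$ and sum over the cubes.
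\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
If $q>1$, take $a_Q=0$ and $e_Q=1$. Then $\sum_Q\Lambda_Q=(q-1)^{-1}\|f\|_p^p$. Since $\G$ is dense in $L_p(\N)$, Theorem \ref{approx} finishes the proof.

If $q\le1$, take $a=\varrho_Q$. For Borel sets $B$ we have
\begin{equation}\label{marg}
\|f\chi_Q\chi_B(a)\|_2^2=\tau(a\chi_B(a)).
\end{equation}
For $q<1$, this gives $\Lambda_Q(f,a,1)\le(1-q)^{-1}\tau(a^q)$. For $q=1$, let $\beta$ be the joint spectral measure of left multiplication by $|f|^2$ and right multiplication by $a$, taken at the vector $|f|\chi_Q\in L_2(\N)$. By the definition of relative entropy, and by Fubini's theorem,
\begin{equation}\label{entropy}
D_Q(f)=\int\log\frac vu\,d\beta(v,u),\qquad\Lambda_Q(f,a,1)=\int\log_+\frac vu\,d\beta(v,u).
\end{equation}
The difference of these two quantities is $\int\log_+(u/v)\,d\beta\le\int(u/v)\,d\beta\le\tau(a)$. In both cases, Proposition \ref{cwikel} gives the asserted estimate.

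It remains to verify \eqref{appr}. By the estimate just proved, we may discard all but finitely many unit cubes, and hence assume that $f$ is supported in one cube $Q$. By \eqref{marg}, for $0<\varepsilon<1$,
\[
\Lambda_Q(f,\varepsilon a,1)\le\Lambda_Q(f,a,1)+C_\varepsilon\tau(a^q)<\infty .
\]
Put $f'=f\chi_{(j,\infty)}(|f|)$. Dominated convergence gives $\Lambda_Q(f',\varepsilon a,1)\to0$ as $j\to\infty$. Hence $\limsup_j\|M_{f'}J^{-m}\|_{p,\infty}^p\le C\varepsilon^q\tau(a^q)$ for every $\varepsilon$, and we may assume that $f$ is bounded.

Finally, put $e_k=\chi_{[0,1/k]}(a)$. Then $\tau(e_k^\perp)<\infty$, so $fe_k^\perp\in\G$. By \eqref{marg}, $f\chi_{\{0\}}(a)=0$, and so $\tau(a^qe_k)+\Lambda_Q(f,a,e_k)\to0$. By Proposition \ref{cwikel}, $\|M_{fe_k}J^{-m}\|_{p,\infty}\to0$.
\end{proof}

\section{Dyadic estimates}

In this section we prove Theorems \ref{thmA} and \ref{thmB}. We compare $M_fJ^{-m}$ with operators built from dyadic cubes, and then estimate these separately for $m=d/2$ and $m>d/2$. Until Section \ref{sec-end} we assume $m\ge d/2$.

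\subsection{The dyadic model}

Let $\F=\F(K,j)$ be the finite family of dyadic cubes of generations $0,\dots,K$ contained in $[-j,j)^d$. For a bounded, compactly supported function $\psi$ define
\[
A^\psi=A^\psi_\F:\ell_2(\F)\otimes L_2(\M)\to L_2(\N),\qquad A^\psi c=\sum_{Q\in\F}w_Q^{1/2}f\psi_Qc_Q .
\]
This operator is measurable when $f$ is locally square integrable. Put $\chi=\chi_{[0,1)^d}$ and $\psi^\alpha(y)=y^\alpha\chi(y)$, so that $\psi^0=\chi$.

\begin{lemma}\label{model}
\begin{enumerate}[\rm(i)]
\item If $M_fJ^{-m}$ is measurable, then $f$ is locally square integrable and $n(Cs,A^\phi_\F)\le n(s,M_fJ^{-m})$.
\item If $f$ is locally square integrable, then $n(Cs,M_{f_j}J^{-m})\le\sup_\F\sum_{|\alpha|\le m}n(s,A^{\psi^\alpha}_\F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For scalars $c_Q$, put $v_k=\sum_{Q\in\D_k}c_Qw_Q^{1/2}\phi_Q$ and $\gamma_k^2=\sum_{Q\in\D_k}|c_Q|^2$. Then $\|v_k\|_{L_2}\le C2^{-km}\gamma_k$ and $\|v_k\|_{H^{2m}}\le C2^{km}\gamma_k$. Hence $|\langle v_k,v_l\rangle_{H^m}|\le C2^{-m|k-l|}\gamma_k\gamma_l$, and
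\begin{equation}\label{atoms}
\Big\|\sum_Qc_Qw_Q^{1/2}\phi_Q\Big\|_{H^m}^2\le C\sum_Q|c_Q|^2 .
\end{equation}
Thus $A^\phi=M_fJ^{-m}B$ with $\|B\|\le C$. Multiplying a column of $A^\phi$ by $\chi_Q$ shows that $\xi_Q$ is measurable.

(ii) Let $\Pi_k$ be the orthogonal projection onto the functions that are polynomials of degree $\le m$ on each cube of $\D_k$, and let $\Pi_{-1}=0$. Put $r=\lfloor m\rfloor+1$. Poincar\'e's inequality gives $\|(1-\Pi_k)u\|_{L_2}\le C2^{-kr}\|u\|_{H^r}$. Splitting $u$ at frequency $2^k$ and summing, we get
\[
\sum_{k\ge0}4^{km}\|(\Pi_k-\Pi_{k-1})u\|_{L_2}^2\le C\|u\|_{H^m}^2,\qquad\|(1-\Pi_K)J^{-m}\|\le C2^{-Km}.
\]
Expand $(\Pi_k-\Pi_{k-1})u$ in the functions $w_Q^{1/2}\psi^\alpha_Q$, $Q\in\D_k$, whose $L_2$-norms are comparable to $2^{-km}$. This gives $M_{f_j}\Pi_KJ^{-m}=\pi_j\sum_\alpha A^{\psi^\alpha}_{\F(K,j)}B_\alpha$ with $\|B_\alpha\|\le C$. Since $f_j$ is bounded, the left side tends to $M_{f_j}J^{-m}$ in norm as $K\to\infty$.
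\end{proof}

For a function $v:(0,\infty)\to[0,\infty]$ put
\[
[v]=\sup_{\lambda>0}\lambda^qv(\lambda),\qquad\langle v\rangle=\limsup_{\lambda\to0}\lambda^qv(\lambda).
\]
We write $u\preceq v$ if $[u]\le C[v]$ and, whenever $[v]<\infty$, also $\langle u\rangle\le C\langle v\rangle$. This relation is transitive. For decreasing $v$ define
\[
v^*(\lambda)=\int_0^\infty\omega(t/\lambda)v(t)\frac{dt}t,\qquad
\omega(t)=\begin{cases}\min(t^2,t^{2/3}),&q=1,\\ t/(1+t),&q<1.\end{cases}
\]
Then $v\le Cv^*$. Since $\int_0^\infty\omega(t)t^{-q-1}dt<\infty$, dominated convergence gives $v^*\preceq v$. Finally, set
\[
\nu_\psi(\lambda)=\sup_\F n(\sqrt\lambda,A^\psi_\F).
\]

\subsection{The critical order}\label{sec-crit}

Here $q=1$ and $w_Q=1$. The main step is an estimate for arbitrary block triangular operators in terms of their corners.

Let $E_0\le\dots\le E_K$ be projections, let $F_0,\dots,F_K$ be orthogonal projections with sum $1$, and put $F_{\ge k}=\sum_{l\ge k}F_l$. Suppose that $A\in\cL_2$ satisfies $AF_k=E_kAF_k$ for all $k$. Define
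\[
H_k=E_kAF_{\ge k},\qquad W_k=H_kH_k^*,\qquad\kappa_t=\sum_k\|\chi_{(t,2t]}(W_k)AF_k\|_2^2,\qquad\nu(t)=n(\sqrt t,A).
\]

\begin{proposition}\label{tri}
For all $t,\lambda>0$ we have $\kappa_t\le Ct\nu^*(t)$ and
\begin{equation}\label{trilow}
\lambda\nu(8\lambda)\le\sum_{i<0}2^{i+1}\kappa_{2^i\lambda}+C\Big(\sum_{i\ge0}2^{-i/4}\big(2^i\lambda\,\nu^*(2^i\lambda)\big)^{1/4}\kappa_{2^i\lambda}^{1/2}\Big)^{4/3}.
\end{equation}
\end{proposition}

\begin{proof}
Put $P_k=\chi_{(t,2t]}(W_k)\le E_k$ and $Z_t=\sum_kP_kAF_k$, so that $\|Z_t\|_2^2=\kappa_t$. As $AF_k=H_kF_k$ has range in the support of $W_k$, we have $A=\sum_{i\in\mathbb Z}Z_{2^i\lambda}$ in $\cL_2$. We shall use
\begin{equation}\label{twotr}
\Tr\log\max(|A|^2/t,1)=\int_t^\infty\nu(u)\frac{du}u\le\nu^*(t),\qquad\Tr\min(|A|^2,t)^2\le2t^2\nu^*(t).
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{Z43}
\|Z_t\|_{4/3}\le C\nu^*(t)^{1/4}\kappa_t^{1/2}.
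\end{equation}
Let $\cT Y=\sum_kE_kYF_k$ and $R=\sum_kH_k^*W_k^{-1}P_kAF_k$. Then $\|R\|_2^2\le\kappa_t/t$. Since $E_kAH_k^*=W_k$, we also have $Z_t=\cT(AR)$.

Apply Lemma \ref{chol} to $\max(AA^*/t,1)$ and the family $(E_k)$. The resulting $\Gamma$ satisfies $|\Gamma A|^2=\min(|A|^2,t)$. By \eqref{twotr},
\[
\|\Gamma A\|_4\le Ct^{1/2}\nu^*(t)^{1/4},\qquad\|1-\Gamma\|_4\le C\nu^*(t)^{1/4}.
\]
The relation $E_k\Gamma=E_k\Gamma E_k$ gives $\cT(\Gamma Z_t)=\cT(\Gamma AR)$. Hence
\[
Z_t=\cT\big(\Gamma AR+(1-\Gamma)Z_t\big),
\]
and \eqref{Z43} follows from \eqref{macaev} and H\"older's inequality.

\emph{Step 2.} Apply Lemma \ref{chol} to $\max(A^*A/t,1)$ and the family $(F_{\ge k})$, obtaining $\Gamma_1$. By \eqref{twotr},
\[
\|A\Gamma_1^*\|_4\le Ct^{1/2}\nu^*(t)^{1/4},\qquad\|1-\Gamma_1\|_2\le\nu^*(t)^{1/2}.
\]
Also $(1-\Gamma_1^*)F_k=F_{\ge k}(1-\Gamma_1^*)F_k$. Therefore
\[
\kappa_t=\Tr(Z_t^*A)=\Tr(Z_t^*A\Gamma_1^*)+\sum_k\Tr\big((Z_tF_k)^*P_kH_k(1-\Gamma_1^*)F_k\big).
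\]
We estimate the first term by \eqref{Z43}, and the sum by the Cauchy--Schwarz inequality and $\|P_kH_k\|^2\le2t$. Both are at most $C\kappa_t^{1/2}(t\nu^*(t))^{1/2}$. Since $\kappa_t<\infty$, the first assertion follows.

\emph{Step 3.} Apply Lemma \ref{chol} to $X=1+A^*A/\lambda$ and the family $(F_{\ge k})$, obtaining $\Gamma_2$. Then $\|\Gamma_2A^*\|\le\sqrt\lambda$. The operator $L=(\Gamma_2^*)^{-1}=\Gamma_2X$ satisfies $L^*L=X$, so that $n(3,L)=\nu(8\lambda)$. It is fixed by the truncation $\cT'Y=\sum_kF_{\ge k}YF_k$. With $Z'=\sum_{i<0}Z_{2^i\lambda}$ and $Z''=\sum_{i\ge0}Z_{2^i\lambda}$, we obtain
\[
L=\cT'\Gamma_2+\lambda^{-1}\cT'(\Gamma_2A^*Z')+\lambda^{-1}\cT'(\Gamma_2A^*Z'').
\]
The first term is the diagonal part of $\Gamma_2$, which is a contraction. For the second, we have $F_{\ge k}\Gamma_2A^*Z'F_k=F_{\ge k}\Gamma_2H_k^*Z'F_k$, whence
\[
\|\cT'(\Gamma_2A^*Z')\|_2^2\le\sum_k\|H_k^*Z'F_k\|_2^2\le\sum_{i<0}2^{i+1}\lambda\,\kappa_{2^i\lambda}.
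\]
For the third, \eqref{macaev} gives $\|\cT'(\Gamma_2A^*Z'')\|_{4/3}\le C\sqrt\lambda\,\|Z''\|_{4/3}$. By \eqref{fan},
\[
\nu(8\lambda)\le\lambda^{-1}\sum_{i<0}2^{i+1}\kappa_{2^i\lambda}+C\lambda^{-2/3}\|Z''\|_{4/3}^{4/3}.
\]
Inserting \eqref{Z43} gives \eqref{trilow}.
\end{proof}

\begin{proposition}\label{crit}
If $m=d/2$ and $f\in L_2(\N)$, then $\nu_{\psi^\alpha}\preceq\nu_\chi\preceq\nu_\phi$ for $|\alpha|\le m$, and $N_f\preceq\nu_\chi\preceq N_f$.
\end{proposition}

\begin{proof}
Let $F_Q$ be the coordinate projections of $\ell_2(\F)$. For real numbers $t_Q$ and a fixed coordinate $x_i$, the map $Y\mapsto\sum_Q\chi_{\{x_i<t_Q\}}YF_Q$ is of the form \eqref{macaev}, as one sees by ordering the $t_Q$. A compactly supported function $h$ of bounded variation on $\R$ is an integral of indicators of half-lines against a finite measure. Hence the map
\[
Y\mapsto\sum_Qh\big((x_i-x_{Q,i})/\ell_Q\big)YF_Q
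\]
is bounded on $\cL_{4/3}$ and $\cL_4$, uniformly in $\F$. A composition of $d$ such maps sends $A^\phi$ to $A^\chi$, and another sends $A^\chi$ to $A^{\psi^\alpha}$. Split $Y$ at the singular value $\sqrt\lambda$, estimating the large part in $\cL_{4/3}$ and the small part in $\cL_4$. This gives $\nu_\chi\le C\nu_\phi^*$ and $\nu_{\psi^\alpha}\le C\nu_\chi^*$, which proves the first assertion.

We now apply Proposition \ref{tri} to $A=A^\chi_\F$. This operator is in $\cL_2$, and its columns are the $\xi_Q$. Let $\xi_Q=U_Q\varrho_Q^{1/2}$ be the polar decomposition, and put
\[
F_k=\sum_{Q\in\F\cap\D_k}F_Q,\qquad E_k=\sum_{Q\in\F\cap\D_k}U_QU_Q^* .
\]
The $E_k$ increase, because $\xi_Q$ is the sum of the $\xi_{Q'}$ over the children of $Q$. For $Q'\subset Q$ we have $\varrho_Q^{1/2}U_Q^*\xi_{Q'}=\varrho_{Q'}$. Thus $W_{Q,K}=\sum_{Q'\subset Q}U_Q^*\xi_{Q'}\xi_{Q'}^*U_Q$ is the operator of Definition \ref{defN}(b), and $W_k=\sum_{Q\in\F\cap\D_k}U_QW_{Q,K}U_Q^*$. Consequently
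\[
\kappa_t=\sum_{Q\in\F}\tau\big(\varrho_Q\chi_{(t,2t]}(W_{Q,K})\big),\qquad\sup_\F\kappa_t=tN_f(t).
\]
The first assertion of Proposition \ref{tri} now gives $N_f\le C\nu_\chi^*$.

Conversely, suppose $[N_f]<\infty$. For fixed $\F$ we have $[\nu]\le\|A\|_2^2<\infty$, and \eqref{trilow} gives
\[
[\nu]\le C[N_f]+C[N_f]^{2/3}[\nu]^{1/3}.
\]
Hence $[\nu]\le C[N_f]$ uniformly in $\F$, that is, $[\nu_\chi]\le C[N_f]$. Next take the supremum over $\F$ in \eqref{trilow} and let $\lambda\to0$. Dominated convergence gives the same inequality with $\langle\nu_\chi\rangle$ and $\langle N_f\rangle$ in place of $[\nu]$ and $[N_f]$. Thus $\langle\nu_\chi\rangle\le C\langle N_f\rangle$.
\end{proof}

\subsection{Orders above the critical one}

Now $q<1$, and $w_Q=w_k=2^{-k(2m-d)}$ decays geometrically with the generation $k$ of $Q$. Triangular truncation is unbounded for $p\le1$, so we use a stopping construction instead. Put
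\[
N^0(\lambda)=\sum_{Q\in\D_0}\tau\big(\chi_{(\lambda,\infty)}(\varrho_Q)\big).
\]

\begin{lemma}\label{greedy}
Let $f$ be locally square integrable, let $\theta\in\{\chi,\phi\}$, and fix $\F$. There is a number $N^\theta\in[0,\infty]$ such that
\begin{gather}
N^\theta\le C\Tr\log(1+|A^\theta|^2),\label{ga}\\
n(1,A^{\psi^\alpha})\le CN^\theta+C\int_0^1N^0(t)\,dt\qquad(|\alpha|\le m).\label{gb}
\end{gather}
Moreover, $N^\chi=\sum_{Q\in\F}\tau(\chi_{(1,\infty)}(w_QG_Q))$, where $G_Q$ is given by Definition \ref{defN}{\rm(c)} with $\lambda=1$.
\end{lemma}

\begin{proof}
Enumerate $\F$ as $Q_1,Q_2,\dots$ in order of nondecreasing side, and write $\xi_i=\xi_{Q_i}$. We construct projections $0=P_0\le P_1\le\cdots$ in $\mathfrak B$. Given $P_{i-1}$, put
\[
G_i=\xi_i^*P_{i-1}^\perp\xi_i,\qquad e_i=\chi_{(1,\infty)}(w_{Q_i}G_i).
\]
Let $P_i$ be the join of $P_{i-1}$ and the range projections of the operators $c\mapsto\chi_{Q'}f\theta_{Q_i}e_ic$, where $Q'$ runs over the $3^d$ dyadic cubes of the same generation that touch or equal $Q_i$. By induction, $P_i$ commutes with $\chi_Q$ whenever $Q$ is dyadic and $\ell_Q\ge\ell_{Q_i}$. Also $\Tr(P_i-P_{i-1})\le3^d\tau(e_i)$. We set $N^\theta=\sum_i\tau(e_i)$.

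The operator $z_i=P_{i-1}^\perp\xi_iG_i^{-1/2}e_i$ is a partial isometry with initial projection $e_i$. Its range lies under $P_i-P_{i-1}$ and consists of functions supported in $Q_i$. Since $\xi_i^*z_iz_i^*\xi_i=G_ie_i$, we have
\begin{equation}\label{resid}
\xi_i^*P_i^\perp\xi_i\le G_ie_i^\perp\le w_{Q_i}^{-1}.
\end{equation}
If $\theta=\chi$, then $P_i=P_{i-1}+z_iz_i^*$. In that case the first inequality in \eqref{resid} is an equality, and later steps in the same generation do not affect $Q_i$. So the $G_i$ satisfy the recursion of Definition \ref{defN}(c). This proves the last assertion.

\emph{Proof of \eqref{ga}.} We may assume that the right side is finite. Then each $\varrho_Q$ is $\tau$-compact, so $N^\theta<\infty$. Let $Z$ be the row $(z_i)$, which is a partial isometry with initial projection $\bigoplus e_i$, and put $Y=Z^*A^\theta\bigoplus e_i$. The $(i,l)$ entry of $Y$ vanishes for $l<i$, because $f\theta_{Q_l}e_l$ has range under $P_l\le P_{i-1}$. The diagonal entries are $(w_{Q_i}G_i)^{1/2}e_i\ge e_i$. By \eqref{det}, applied in the corner $\bigoplus e_i$,
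\[
N^\theta\log2\le\Tr\log(2|Y|)\le\Tr\log(1+|Y|^2)\le\Tr\log(1+|A^\theta|^2).
\]

\emph{Proof of \eqref{gb}.} Let $P^{(k)}$ be the projection reached after all cubes of generation $k$ have been treated. Thus $P^{(0)}\ge\dots\ge P^{(K)}$ and $\Tr P^{(0)}\le3^dN^\theta$. Put
\[
r_k=\sum_{Q\in\F\cap\D_k}\|(1-P^{(k)})\xi_Q\|_2^2 .
\]
For a unit cube $Q$, the operator $\xi_Q^*(1-P^{(0)})\xi_Q$ is dominated by $\varrho_Q$ and, by \eqref{resid}, also by $1$. Hence $r_0\le\int_0^1N^0(t)\,dt$.

Let $Q\in\F\cap\D_k$ with $k<K$. Since $P^{(k+1)}$ commutes with the indicators of the children $Q'$ of $Q$, \eqref{resid} gives
\[
\xi_Q^*(1-P^{(k+1)})\xi_Q=\sum_{Q'}\xi_{Q'}^*(1-P^{(k+1)})\xi_{Q'}\le2^dw_{k+1}^{-1}.
\]
The projection $R_k=P^{(k)}-P^{(k+1)}$ commutes with $\chi_Q$. It follows that
\[
r_{k+1}=r_k+\sum_{Q\in\F\cap\D_k}\|R_k\chi_Q(1-P^{(k+1)})\xi_Q\|_2^2\le r_k+2^dw_{k+1}^{-1}\Tr R_k .
\]
The geometric decay of $w_k$ now yields $\sum_kw_kr_k\le C(r_0+\Tr P^{(0)})$.

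Let $\widetilde P$ be the join of the range projections of $x^\beta P^{(0)}$, $|\beta|\le m$. Then $\Tr\widetilde P\le C\Tr P^{(0)}$. For $Q\in\F\cap\D_k$, the operator $P^{(k)}\xi_Q$ takes values in functions supported in $Q$. On $Q$, the function $\psi^\alpha_Q$ is a polynomial of degree $\le m$. So $\psi^\alpha_QP^{(k)}\xi_Q$ has range under $\widetilde P$. Since $|\psi^\alpha|\le1$, we get
\[
\|(1-\widetilde P)A^{\psi^\alpha}\|_2^2\le\sum_kw_kr_k ,
\]
and \eqref{gb} follows from \eqref{fan}.
\end{proof}

\begin{proposition}\label{super}
If $m>d/2$ and $f$ is locally square integrable, then $\nu_{\psi^\alpha}\preceq N_f\preceq\nu_\chi\preceq\nu_\phi$ for $|\alpha|\le m$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{greedy} to $f/\sqrt\lambda$ and take suprema over $\F$. Note that
\[
\Tr\log(1+|A^\theta|^2/\lambda)\le\nu_\theta^*(\lambda),\qquad\lambda^{-1}\int_0^\lambda N^0(t)\,dt\le2(N^0)^*(\lambda).
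\]
With $\theta=\chi$ we obtain $N_f\le C\nu_\chi^*$ and $\nu_{\psi^\alpha}\le CN_f+C(N^0)^*$. With $\theta=\phi$ we obtain $\nu_\chi\le C\nu_\phi^*+C(N^0)^*$.

It remains to bound $N^0$. Taking $K=0$ in Definition \ref{defN}(c) gives $N^0\le N_f$. Next, split the unit cubes into $3^d$ classes according to their corners modulo $3$. For each class, the direct sum of the $\xi_Q$ over the cubes of $\F$ in that class is a compression of $A^\phi_\F$. Hence $N^0\le3^d\nu_\phi$.
\end{proof}

\subsection{Proofs of the main results}\label{sec-end}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $m<d/2$, combine \eqref{lower} with Theorem \ref{thmC}.

Let $m\ge d/2$, and put $\nu_f(\lambda)=\sup_jn(\sqrt\lambda,M_{f_j}J^{-m})$. By Lemma \ref{fatou}, $M_fJ^{-m}\in\cL_{p,\infty}$ exactly when $[\nu_f]<\infty$. In that case $[\nu_f]=\|M_fJ^{-m}\|_{p,\infty}^p$ and $\langle\nu_f\rangle=\Delta_p(M_fJ^{-m})$. Moreover, $f$ is then locally square integrable by Lemma \ref{model}, and lies in $L_p(\N)$ by \eqref{lower}.

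So for the coefficients excluded in Definition \ref{defN}, both conditions of the theorem fail. For the others, Lemma \ref{model} and Propositions \ref{crit} and \ref{super} give
\[
\nu_f\preceq\sum_{|\alpha|\le m}\nu_{\psi^\alpha}\preceq N_f\preceq\nu_\phi\preceq\nu_f .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Theorem \ref{thmA} to $f$ and to $f-g$, $g\in\G$. This shows that (iii) is equivalent to \eqref{appr}, and Theorem \ref{approx} gives the equivalences and the statement on truncations. The last assertion holds because $\G$ is dense in $L_p(\N)$.
\end{proof}

\section{Examples}

We end with two commutative situations. The first shows that regularity of the kind assumed in \cite{MXZ} cannot replace our conditions. The second is the application to planar Schr\"odinger operators.

\subsection{A continuous coefficient without Weyl's law}

\begin{example}\label{counter}
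Let $m\ge d/2$. Choose disjoint dyadic cubes $Q^{(1)},Q^{(2)},\dots$ in $[0,1)^d$, and let $I_j$ be the set of subcubes of $Q^{(j)}$ of a large generation $k_j$. Let $\M=\ell_\infty(\bigcup_jI_j)$ with the counting trace. Fix a real $0\ne\theta\in C_c^\infty((0,1)^d)$, and let the coordinate of $f$ at $Q\in I_j$ be $j^{-1}\theta_Q$. At each point at most one coordinate of $f$ is nonzero. Hence $f$ is a uniform limit of smooth functions with finitely many nonzero coordinates, and
\[
f=f^*\in C_c(\R^d;L_p(\M)\cap\M).
\]

The operator $M_fJ^{-m}$ is the direct sum of the scalar operators $j^{-1}M_{\theta_Q}J^{-m}$. If $m>d/2$, testing on the function $\phi\in H^m$ shows that each summand with $Q\in I_j$ has norm greater than $s_j=cj^{-1}2^{-dk_j/2}$. If $m=d/2$, we test on $u=\sum_{Q'\supset Q}\phi_{Q'}$ instead. Then $u\ge k_j+1$ on $Q$, while $\|u\|_{H^m}^2\le C(k_j+1)$ by \eqref{atoms}. So we may take $s_j=cj^{-1}k_j^{1/2}2^{-dk_j/2}$. Since $\#I_j=2^{dk_j}|Q^{(j)}|$,
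\[
s_j^p\,n(s_j,M_fJ^{-m})\ge c^pj^{-p}|Q^{(j)}|\times\begin{cases}2^{dk_j(1-q)},&m>d/2,\\k_j,&m=d/2.\end{cases}
\]
This tends to infinity if $k_j$ grows fast enough. Therefore $\limsup_{t\to\infty}t^{m/d}\mu(t,J^{-m}M_f)=\infty$.
\end{example}

\subsection{Schr\"odinger operators in the plane}

\begin{proof}[Proof of Corollary \ref{corD}]
Let $\mathcal H$ be the space of $u\in H^1_{\mathrm{loc}}(\R^2)$ with $\nabla u\in L_2$ and mean zero on the unit circle, normed by $\|\nabla u\|_{L_2}$. Let $B_V$ be the operator of the form $\int V|u|^2$ on $\mathcal H$. When $B_V$ is compact, $N_-(\alpha V)$ differs from $n(1/\alpha,B_V)$ by at most one \cite[Section 2.2]{LS}.

The inversion $x\mapsto x/|x|^2$ acts unitarily on $\mathcal H$. Splitting $V$ along the unit circle therefore gives $n(2\lambda,B_V)\le2n(\lambda,B_{\widetilde V})$, and the same with $V$ and $\widetilde V$ exchanged. The restriction of $u\in\mathcal H$ to the unit disc extends boundedly to $H^1(\R^2)$, by Poincar\'e's inequality. Conversely, a subspace of $H^1(\R^2)$ of codimension one embeds contractively in $\mathcal H$. Hence $B_V$ and $M_fJ^{-1}$ are compact together, and then
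\begin{equation}\label{fold}
n(C\lambda,B_V)\le2n(\sqrt\lambda,M_fJ^{-1}),\qquad n(C\sqrt\lambda,M_fJ^{-1})\le1+2n(\lambda,B_V).
\end{equation}

Let $V_j$ be the restriction of $V$ to the union of $\{|x|<1,\ f(x)\le j\}$ and its image under the inversion. Then $V_j\uparrow V$ almost everywhere, $\widetilde{V_j}=f^2\chi_{\{f\le j\}}$, and $V_j\le j^2\min(1,|x|^{-4})$. By \cite[Theorem 1.1]{LS},
\begin{equation}\label{Vj}
\delta_1(B_{V_j})=\Delta_1(B_{V_j})=\frac1{4\pi}\int V_j .
\end{equation}

Suppose that $N_-(\alpha V)=O(\alpha)$. Then \eqref{Vj} gives $\int V<\infty$, so the closed operator $M_fJ^{-1}$ is densely defined. By \eqref{fold} for $V_j$ and monotone convergence, its counting function is $O(s^{-2})$ as $s\to0$. It is therefore compact and lies in $\cL_{2,\infty}$. The converse implication follows from \eqref{fold}. Now (i) is Theorem \ref{thmA}.

Under the conditions of (i), Lemma \ref{rigid}, \eqref{cont} and \eqref{Vj} show that $\alpha^{-1}N_-(\alpha V)\to\frac1{4\pi}\int V$ if and only if $\Delta_1(B_{V-V_j})\to0$. By \eqref{fold} for $V-V_j$ and Theorem \ref{thmA}, this is the condition in (ii).
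\end{proof}

\end{document}
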